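# Fault-spanning earthquakes, velocity weakening, and the seismic cycle in a two-dimensional model of seismicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Olami-Feder-Christensen model with random thresholds and fast relaxation on the square lattice, with bounded thresholds and exponentially distributed slips. Simulations and a heuristic argument have suggested that velocity weakening makes the largest events grow in proportion to the thickness $L_z$ of the plates. We prove that it has a much stronger effect. First, we show that the friction without relaxation has a self-averaging macroscopic limit $\sigma_c$. Second, for thick enough plates, an event triggered a fixed amount above $\sigma_c$ crosses the whole fault with a probability that is bounded below, however large the fault is. Its slip is proportional to $L_z$, and it leaves the stress at $\sigma_c$. Finally, such events recur and release a finite fraction of the seismic moment whenever velocity weakening survives the macroscopic limit. For an explicit class of threshold distributions we obtain this seismic cycle with no assumption on the friction.

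## I. Introduction

Spring-block models [1] and their cellular automaton version, due to Olami, Feder and Christensen (OFC) [2], produce earthquakes of many sizes from simple local rules. Adding random thresholds and a slow relaxation of the stress gives the OFCR model, which also has aftershocks and velocity weakening [3]. A basic question is whether its earthquakes remain macroscopic when the plates become large.

Aragón, Jagla and Rosso [4] addressed this question in the limit of fast relaxation. They observed a seismic cycle, and measured a maximum linear size $L_{\max}\sim L_z^{\omega}$ with $\omega=1$. They argued heuristically that velocity weakening forces $\omega\ge1$, and that the finite range of elastic perturbations makes $\omega>1$ unlikely.

In later work on related models, system-size events and stick-slip have been derived for fully connected interactions [5,7,8]. In two dimensions the evidence is numerical. It shows local cycles without global synchronization [5], large events that stop at a size independent of the system [6], or global oscillations without system-size events [7]. We know of no proof of fault-spanning events with a finite stress drop for these models in finite dimension.

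Here we give such a proof for the two-dimensional OFCR model, with either of the relaxation laws of Ref. [4]. In place of the heuristic implication "velocity weakening gives $\omega\ge1$", we prove that persistent velocity weakening removes the cutoff altogether, at a finite $L_z$. We also determine the slip and the stress drop of the largest events.

The mechanism is the runaway of a large enough slipping patch. This picture goes back to Griffith, and was developed for disordered interfaces by Schwarz and Fisher [9] and by de Geus and Wyart [10]. The difficulty is to show that runaway occurs at every stress above the actual friction of the unrelaxed model. General rigorous criteria for the motion of interfaces assume a finite-size condition [11,12]. We derive the condition that we need all the way down to $\sigma_c$.

Section II defines the models. Section III treats the case without relaxation and provides the main estimate. Section IV deals with the largest events, and Section V with the seismic cycle. In Section VI we return to the exponent $\omega$, and Section VII summarizes the results and their limits.

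## II. Models

### A. OFC* and OFCR models

The fault is a periodic square lattice of $N=L^2$ sites. Site $i$ carries a stress $u_i$ and a threshold $\theta_i$. When $u_i\ge\theta_i$ it slips by an amount $z$, so that

$$u_i\to u_i-z,\qquad u_j\to u_j+\alpha z\quad\text{for the four neighbors } j ,$$

and it receives a new threshold. An event is the cascade of slips that continues until all sites are stable.

Thresholds are independent, with an arbitrary law $\rho$ of bounded support and mean $\bar\theta$. Shifting the origin of stress, we take the support inside $[0,\Theta]$, and we put $M=\Theta+1$.

The slips are independent exponential variables of mean one, as in Refs. [5,7,8]. Reference [4] used $z=1$. Our results cannot hold for that choice with every $\rho$, since a fault with equal thresholds then advances rigidly by single steps.

We write $\varepsilon=1-4\alpha$, which is proportional to $1/L_z$ [4]. We always assume $0<\varepsilon\le1/2$ and the slab geometry $L\ge1/\varepsilon$. All limits $\varepsilon\to0$ are uniform in such $L$.

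Between events the stress follows one of the laws

$$\dot u_i=R(\nabla^2u)_i+V,\qquad \dot u_i=-4R(u_i-\sigma)+V, \tag{1}$$

where $\sigma$ is the spatial mean of $u$. The case $R=0$ is the OFC* model. For the OFCR model we take $R/V\to\infty$, as in Ref. [4]. The stress is then uniform, and rises with the load $w=Vt$ until it meets the lowest threshold. This triggers an event and its aftershocks, called a cluster, after which the stress is uniform again.

### B. Pinned configurations

Let $P$ be the average over the four neighbors, and let

$$K=I-(1-\varepsilon)P=(I-P)+\varepsilon P,\qquad G=K^{-1}.$$

A slip field $h$ changes the stress by $-Kh$. The matrix $\varepsilon G$ is positive and its rows sum to one. We will often use $(I-P)|x|^2=-1$. We denote by $B_r(x)$ the sites within Euclidean distance $r$ of $x$, by $\partial B_r(x)$ their outer neighbors, and we omit $x$ when $x=0$.

The future positions of a block form a Poisson process of unit density. We call them wells, attach to each its threshold, and extend the process to the whole real line. Given a force field $f$, we say that $h$ is *$f$-pinned at $i$* if $h_i$ is a well of column $i$ whose threshold exceeds $f_i-(Kh)_i$. We use three standard properties.

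*Monotonicity* [13]. A site stays pinned if its force or its neighbors are lowered. Hence the minimum of two pinned fields is pinned. Fields pinned at every site exist (take the first wells above a sufficiently high level), and they satisfy $h\ge G(f-\Theta)$. There is therefore a least one, $H[f]$.

*Statistical tilt symmetry.* Shifting each column by a deterministic amount $\phi_i$ preserves the law of the wells. Thus $H[f+K\phi]-\phi$ has the law of $H[f]$. The stress $u^*=f-KH[f]$ consequently has a translation invariant law that does not depend on $f$.

*Slip of an event.* An event triggered from a uniform stress $\sigma$ has a slip $s\ge0$, which is $\sigma$-pinned wherever $s_i>0$ and obeys $\sigma-Ks\le\Theta$ everywhere. Moreover,

$$s\le h\quad\text{for every } h>0 \text{ that is } \sigma\text{-pinned at all sites.} \tag{2}$$

Indeed, the first block to pass $h$ would have to leave the well $h_i$ while its neighbors are not ahead of $h$, and there it is stable.

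The same argument applies to the OFC* model. Once the initial stress plus the load, $f$, exceeds $\Theta$ everywhere, the total slip is exactly $H[f]$. The stationary friction without relaxation is thus

$$\sigma_0(\varepsilon,L)=\mathbb E\,u^*_i .$$

## III. The critical stress in the $R=0$ case

We define $\sigma_c$ as the lower limit of $\sigma_0$ when $\varepsilon\to0$ with $L\ge1/\varepsilon$. This section shows that it is a true limit, and that a large region is very unlikely to stay pinned under a higher stress.

### A. Self-averaging of the stress

**Lemma 1.** For $t\ge0$, $\mathbb P(u_i^*<-t)\le e^{-t}$.

*Proof.* Fix the wells of all other columns. Hold block $i$ at height $y$, give the other blocks their least pinned configuration, and let $U(y)$ be the stress on $i$. Then $U(y)+y$ is nondecreasing, and $H_i$ is the first well $y$ whose threshold exceeds $U(y)$. Every well in the set $\{U<0\}$ qualifies, and this set is bounded below.

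If $U(H_i)<-t$, the set contains $[H_i-t,H_i]$. Its initial portion of length $t$ is then free of wells, which has probability $e^{-t}$. ∎

Since also $u^*_i\le\Theta$, all moments of $u_i^*$ are bounded uniformly, and $\sigma_0,\sigma_c\in[-1,\Theta]$. For deterministic $\phi$ we can write

$$H[\sigma_0+K\phi]=\phi-Z,\qquad Z=G(u^*-\sigma_0), \tag{3}$$

where the law of $Z$ does not depend on $\phi$. The next lemma is a weak but rigorous form of the statement that the roughness exponent is less than two.

**Lemma 2.** For fixed $A$, $\ \varepsilon\max_{|x|\le A/\sqrt\varepsilon}|Z_x|\to0$ in mean square as $\varepsilon\to0$.

We use Talagrand's inequality [14]. Consider finitely many independent Bernoulli variables with parameters in $[p_0,1-p_0]$, and an increasing event $D$. Let $I_e$ be the probability that variable $e$ is pivotal, meaning that flipping it changes whether $D$ occurs. Then

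$$\sum_eI_e\ge c(p_0)\,\mathbb P(D)\,[1-\mathbb P(D)]\,\ln\frac1{\max_eI_e}. \tag{4}$$

To bound the $I_e$ we adapt the averaging over shifts of Ref. [15].

*Proof.* Let $X=(\varepsilon Gu^*)_0$. For constant $f$, let $\pi_\lambda(f)$ be the probability that some everywhere $f$-pinned field has $h_0\le0$, when the wells have density $\lambda$. It increases with $\lambda$ and decreases with $f$, and $\pi_1(f)=\mathbb P(X\ge f)$. Multiplying all heights by $\lambda\ge1$ gives

$$\pi_\lambda(f)\le\pi_1\big(\lambda f-(\lambda-1)\Theta\big). \tag{5}$$

*(i) Discretization.* Round positions and thresholds down to multiples of $\mu\in(0,1)$, and call $\tilde\pi_\lambda$ the corresponding probability. Heights, stresses and thresholds each change by less than $\mu$, so

$$\pi_\lambda(f)\le\tilde\pi_\lambda(f-2\mu),\qquad\tilde\pi_\lambda(f)\le\pi_\lambda(f-2\mu). \tag{6}$$

The rounded model consists of independent Bernoulli variables. The variable $e=(i,k,j)$ records whether column $i$ has a well at $k\mu$ with threshold $j\mu$. We discard the $j$ of zero probability. For $\lambda\in[1,2]$, the parameters $p_e$, $1-p_e$ and $dp_e/d\lambda$ are then bounded below. In steps (ii) and (iii), constants depend only on $\mu$ and $\rho$.

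Let $D(f,y)$ be the event that some everywhere $f$-pinned field has $h_0\le y$. It involves finitely many variables, because $h\ge(f-\Theta)/\varepsilon$, while $h_0\le y$ and $f-Kh\le\Theta$ bound all heights from above, one neighbor after another.

*(ii) Pivotal probabilities.* Take $D=D(f,0)$. If a well is present and pivotal, the least pinned field passes through it. That field has one height per column, so $\sum_kI_{(i,k,j)}\le C$.

The events $D_l=D(f+\varepsilon\mu l,\mu l)$, $0\le l<m$, are vertical translates of $D$. Hence any given $e$ is pivotal for at least one of them with probability at most $C/m$. They all contain $D(f+\varepsilon\mu m,0)$ and are contained in $D(f,\mu m)$. So each differs from $D$ on a set of probability at most

$$\Delta(f,\lambda)=\tilde\pi_\lambda(f-\varepsilon\mu m)-\tilde\pi_\lambda(f+\varepsilon\mu m).$$

The pivotal probabilities for $D$ and $D_l$ then differ by at most $C\Delta$. We obtain

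$$\max_eI_e\le C(1/m+\Delta),\qquad\int\Delta\,df=2\varepsilon\mu m,$$

and we choose $m=\lceil\varepsilon^{-1/2}\rceil$.

*(iii) Sharp threshold.* Fix $q\in(0,1/2)$. Suppose that $\tilde\pi_1(f_0)\ge q$ and $\tilde\pi_{1+\mu}(f_0-\mu)\le1-q$. Then $q\le\tilde\pi\le1-q$ on the whole rectangle $f\in[f_0-\mu,f_0]$, $\lambda\in[1,1+\mu]$.

Russo's formula gives $\partial_\lambda\tilde\pi=\sum_eI_e\,dp_e/d\lambda$. We average it over the rectangle and use Eq. (4) and Jensen's inequality:

$$\frac1\mu\ge c\,q^2\ln\frac1{C\sqrt\varepsilon}.$$

This is false for small $\varepsilon$, whatever $L$ and $f_0$ are. By Eqs. (5) and (6), for small $\varepsilon$,

$$\mathbb P(X\ge f)\ge q\ \Longrightarrow\ \mathbb P\big(X\ge(1+\mu)(f-5\mu)-\mu\Theta\big)\ge1-q .$$

The fourth moment of $X$ is bounded by Lemma 1. Take for $f$ the upper $q$-quantile of $X$, which is bounded in terms of $q$ and $\Theta$. Then $X$ lies in an interval of length $C(q,\Theta)\mu$ with probability at least $1-2q$. As $q$ and $\mu$ are arbitrary, $\operatorname{Var}X=\varepsilon^2\,\mathbb EZ_0^2\to0$.

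*(iv) Uniformity.* Put $r=A/\sqrt\varepsilon$, so that $\mathbb EZ_0^2=o(r^4)$. The field $(I-P)Z=u^*-\sigma_0-\varepsilon PZ$ has bounded second moment. Summation by parts and translation invariance then give $\mathbb E|\nabla Z|^2=o(r^2)$.

Let $\chi$ be a smooth cutoff on scale $r$, equal to one on $B_r$ and zero outside $B_{2r}$. These estimates give $\mathbb E\|\chi Z\|_2^2=o(r^6)$ and $\mathbb E\|(I-P)(\chi Z)\|_2^2=O(r^2)$.

Every finitely supported $F$ on $\mathbb Z^2$ satisfies $\|F\|_\infty^2\le C\|F\|_2\|(I-P)F\|_2$. To see this, split its Fourier integral at $|k|=k_0$, apply the Cauchy-Schwarz inequality to both parts, and optimize $k_0$. Thus $\mathbb E\|\chi Z\|_\infty^2=o(r^4)$, as claimed. ∎

### B. Pinned regions above $\sigma_c$

We now turn Lemma 2 into a statement that holds for all boundary conditions at once. This is needed because the boundary of a rupture depends on the disorder inside it.

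Fix $\gamma>0$. Call a site $x$ *$\ell$-bad* if there is a field $v\ge0$ on $B_\ell(x)\cup\partial B_\ell(x)$ that is $(\sigma_c+\gamma)$-pinned on $B_\ell(x)$ for some $\varepsilon\le\ell^{-2}$, and has $v_x\le\gamma\ell^2/20$. This depends only on the wells in $B_\ell(x)$.

**Lemma 3.** For every $q>0$ there are arbitrarily large $\ell$ with $\mathbb P(0\text{ is }\ell\text{-bad})\le q$.

*Proof.* Choose a system $(\varepsilon',L')$ with $\varepsilon'$ small and $\sigma_0\le\sigma_c+\gamma/2$. Call $K'$ its operator and put $\ell=\varepsilon'^{-1/2}$. Let $\phi=\frac\gamma4(\ell^2/2-|x|^2)$ on the disk and its boundary, extended arbitrarily.

On $B_\ell$ we have $K'\phi\le\gamma/4+\gamma/8$, so $f=\sigma_0+K'\phi\le\sigma_c+\gamma$ there. By Eq. (3) and Lemma 2, with probability at least $1-q$ the field $H=H[f]$ is within $\gamma\ell^2/20$ of $\phi$ on the disk and its boundary. In that case $H<0$ on $\partial B_\ell$ and $H_0>\gamma\ell^2/20$.

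Let $v\ge0$ be $(\sigma_c+\gamma)$-pinned on $B_\ell$ for some $\varepsilon\le\varepsilon'$. Since $K'v\ge Kv$, it is also $f$-pinned there for $K'$. The field equal to $\min(v,H)$ in the disk and to $H$ outside is then $f$-pinned everywhere. Minimality of $H$ gives $v_0\ge H_0>\gamma\ell^2/20$. ∎

**Lemma 4.** For $\gamma,\eta>0$ there are $c,r_0,\varepsilon_1>0$ with the following property. Let $\varepsilon\le\varepsilon_1$ and $r_0\le r\le L/4$, and let $\phi$ be deterministic with $\sigma-K\phi\ge\sigma_c+2\gamma$ on $B_r$. With probability at least $1-e^{-cr^2}$, every $h$ that is $\sigma$-pinned on $B_r$ satisfies

$$h\ge\phi\ \text{ on }\partial B_r\quad\Longrightarrow\quad h\ge\phi-\eta r^2\ \text{ on }B_r. \tag{7}$$

The proof uses the contact-set argument of Alexandrov, Bakelman and Pucci, familiar in stochastic homogenization [16]. It also uses Bronshtein's theorem [17]: the convex functions on $[-1,1]^2$ with modulus and Lipschitz constant at most $\Lambda$ can be approximated uniformly within $\xi\le\Lambda$ by a family of at most $\exp(C\Lambda/\xi)$ convex functions.

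*Proof.* By tilt symmetry it suffices to consider fields $v$ that are $(\sigma_c+2\gamma)$-pinned on $B_r$ and nonnegative on $\partial B_r$. They obey $Kv\ge-M$, so $v\ge-M(r+1)^2$ by the maximum principle. Suppose that $v(x_0)<-\eta r^2$ at some site. We show that this requires a finite density of bad sites.

*(i) Contact points.* Put $\kappa=\min(\gamma,\eta/4)$ and $Y=v+\kappa|x|^2$. For each slope of modulus at most $\eta r/4$, take the highest plane of that slope lying below $Y$ on $B_r\cup\partial B_r$. Since $Y(x_0)<-3\eta r^2/4$, the plane is negative on this set. It therefore touches $Y$ at a site of $B_r$ where $v<0$.

The slopes that touch at a given site lie in a rectangle whose sides are the two second differences of $Y$. Their sum is $4\kappa+4(P-I)v\le4\kappa+8M$, because $(1-\varepsilon)(P-I)v\le\varepsilon v+M$. Comparing areas in the space of slopes, there are at least $c_1r^2$ contact points, with $c_1=c_1(\gamma,\eta,M)>0$.

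*(ii) Contact points are bad.* The supremum $\Gamma$ of these planes is convex. On the square $[-r-1,r+1]^2$ it has modulus $O(r^2)$ and Lipschitz constant $O(r)$. For $r$ large compared with $\ell$, Bronshtein's theorem gives a deterministic family of at most $\exp(C_1r^2/\ell^2)$ convex functions, one of which satisfies

$$\Gamma-\gamma\ell^2/20\le\Gamma'\le\Gamma .$$

Put $\psi=\Gamma'-\kappa|x|^2$. On the disk and its boundary $\psi\le0$, and with convexity this gives $K\psi\le\kappa\le\gamma$ on $B_r$. Hence $v-\psi$ is nonnegative, is $(\sigma_c+\gamma)$-pinned for the wells shifted by $\psi$, and is at most $\gamma\ell^2/20$ at the contact points.

Only $O(\ell r)$ sites lie within $\ell$ of the boundary. So for large $r$, at least $c_1r^2/2$ sites are $\ell$-bad for the shifted wells.

*(iii) Counting.* For a fixed member of the family, the shifted wells have the original law. Split $B_r$ into $(2\lceil\ell\rceil+1)^2$ sublattices, on each of which badness is independent from site to site. Each has at most $C_2r^2/\ell^2$ sites, and one of them must have at least $c_2r^2/\ell^2$ bad ones. The probability that Eq. (7) fails is thus at most

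$$(2\lceil\ell\rceil+1)^2\,\big(e^{C_1}\,2^{C_2}\,q^{c_2}\big)^{r^2/\ell^2}.$$

The constants $C_1,C_2,c_2$ do not depend on $q$ or $\ell$. We choose $q$ so that the base is below $1/e$, then $\ell$ by Lemma 3, and finally $\varepsilon_1=\ell^{-2}$ and $r_0$ large. ∎

We will use the following case twice. Take $A^2=M/\gamma$, $r=A/\sqrt\varepsilon$, $\eta=\gamma/A^2$ and $\varepsilon\phi=\sigma-\sigma_c-3\gamma-M|x|^2/r^2$. Then $\sigma-K\phi\ge\sigma_c+2\gamma$. So for small $\varepsilon$, with probability at least $1-e^{-c/\varepsilon}$, every $h$ that is $\sigma$-pinned on $B_{A/\sqrt\varepsilon}$ satisfies

$$\varepsilon h\ge\sigma-\sigma_c-M\ \text{ on the boundary}\quad\Longrightarrow\quad\varepsilon h_0\ge\sigma-\sigma_c-4\gamma. \tag{8}$$

### C. The macroscopic friction

**Theorem 1.** The friction $\sigma_0(\varepsilon,L)$ converges to $\sigma_c$ as $\varepsilon\to0$. For every $t>0$,

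$$\sigma_c\le\frac1t\left[g+\ln\frac{\mathbb E\,e^{t\theta}}t\right],\qquad g=\ln4-\frac{4\mathcal G}\pi=0.2200\ldots, \tag{9}$$

where $\mathcal G$ is Catalan's constant. In particular $\sigma_c<\Theta-0.295$.

*Proof.* The field $H[\sigma]\ge(\sigma-\Theta)/\varepsilon$ satisfies the premise of Eq. (8), and $\mathbb E\,\varepsilon H_0=\sigma-\sigma_0$. Hence $\sigma_0\le\sigma_c+4\gamma+Me^{-c/\varepsilon}$, which proves convergence.

For the bound we count pinned fields, in the spirit of Ref. [18]. The expected number with stress in the element $du$ is $\prod_i\mathbb P(\theta>u_i)\,du/\det K$. Since $H$ is one of them,

$$e^{tN\sigma_0}\le\mathbb E\,e^{t\sum_iu^*_i}\le\frac{(\mathbb E\,e^{t\theta}/t)^N}{\det K}.$$

The quantity $N^{-1}\ln\det K$ tends to the average of $\ln[1-(\cos k_1+\cos k_2)/2]$ over the Brillouin zone, which is the classical value $-g$. The last claim follows from $\theta\le\Theta$ and $t=e^{1+g}$. ∎

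## IV. The largest events of the OFCR model

Consider the event that opens a cluster. It starts from a uniform stress $\sigma\le\Theta$, at a site that we take as the origin. We call it *$\gamma$-global* if the slipped sites contain a connected set that winds around the fault in both directions, and

$$\frac1N\sum_i\big|\varepsilon s_i-(\sigma-\sigma_c)\big|\le\gamma. \tag{10}$$

Such an event moves almost every block by about $(\sigma-\sigma_c)/\varepsilon\propto L_z$. It leaves the mean stress within $\gamma$ of $\sigma_c$, whatever the initial stress was.

**Theorem 2.** For each $\delta>0$ there are $c,r_0,p>0$, depending only on $\delta$ and $\rho$, with the following property. For every $\gamma>0$ there is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$, $L\ge1/\varepsilon$ and $\sigma\ge\sigma_c+\delta$, then for any previous history:

(a) For integers $r_0\le r\le\varepsilon^{-1/2}$, the probability that all of $B_r$ slips and the event is not $\gamma$-global is at most $e^{-cr^2}+\gamma$.

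(b) The event is $\gamma$-global with probability at least $p$.

If $L\le e^{c/\varepsilon}$, both statements remain true when a global event is also required to move every site.

*Proof.* The wells ahead of the blocks are independent of the history. The current thresholds will enter only through the bound $\sigma-Ks\le\Theta$. This gives $(1-\varepsilon)Ps\le s+M$ and, by iteration,

$$(1-\varepsilon)^n(P^ns)_y\le nM\qquad\text{whenever }s_y=0. \tag{11}$$

In words, a site cannot stay at rest close to a region of large slip.

*(i) A slipped disk grows.* Suppose that all of $B_r$ slips, with $r\le\varepsilon^{-1/2}$. Take $\phi=\frac\delta4(r^2-|x|^2)$. It is negative on $\partial B_r$ and has $K\phi\le\delta/2$. Let $t$ be a small constant and $\eta=\delta t/16$.

Lemma 4 gives an event $E(0,r)$, of probability at least $1-e^{-cr^2}$, on which $s\ge\phi-\eta r^2$ in $B_r$. In particular,

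$$s\ge\delta tr^2/16\quad\text{on }B_{r(1-t/2)}.$$

Let $r<|y|\le r+1$ and $n=\lfloor t^2r^2\rfloor$. By the central limit theorem, once $tr$ is large, an $n$-step random walk from $y$ ends in $B_{r(1-t/2)}$ with probability at least an absolute constant $c_0$. Also $(1-\varepsilon)^n\ge1/2$. If $s_y=0$, Eq. (11) would give

$$c_0\,\delta\,t\,r^2/32\le Mt^2r^2,$$

which is false once we fix $t<c_0\delta/(32M)$. So on $E(0,r)$, slip of $B_r$ implies slip of $B_{r+1}$. We define $E(x,r)$ by translation.

Put $r_1=\lfloor\varepsilon^{-1/2}\rfloor$. After reducing $c$, the events $E(0,k)$ with $r\le k<r_1$ all hold with probability at least $1-e^{-cr^2}$. They carry the rupture from $B_r$ to $B_{r_1}$.

*(ii) The rupture crosses the fault.* On $E(x,r_1)$, slip of $B_{r_1}(x)$ implies slip of $B_{r_1}(x')$ for each neighbor $x'$ of $x$. The disk can therefore be moved along any path on which these events hold.

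Fix a small $\gamma'>0$ and let $A^2=M/\gamma'$. Divide the fault into a grid of rectangles with sides between $\varepsilon^{-3/4}$ and $3\varepsilon^{-3/4}$. Call a rectangle good if $E(x,r_1)$ and the translate to $x$ of Eq. (8), with $\gamma'$, hold for all $x$ in it and in its eight neighbors.

Goodness has a fixed finite range of dependence on this grid, and fails with probability at most $C\varepsilon^{-3/2}e^{-c'/\varepsilon}$. Good rectangles therefore dominate site percolation with a parameter tending to one [19]. By the Peierls argument, with probability $1-o(1)$ uniformly in $L$, the good cluster of the origin winds in both directions and covers a fraction $1-o(1)$ of the fault.

If $B_{r_1}$ slips, so does $B_{A/\sqrt\varepsilon}(x)$ for every $x$ in this cluster. The premise of Eq. (8) holds because $s\ge0$ and $\sigma-\sigma_c\le M$. Thus

$$\varepsilon s_x\ge\sigma-\sigma_c-4\gamma'\quad\text{throughout the cluster.} \tag{12}$$

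If $L\le e^{c/\varepsilon}$, with $c$ reduced once more, all the $E(x,r_1)$ hold with probability $1-o(1)$. Then every site slips.

*(iii) Upper bound on the slip.* Measure positions from an arbitrary site, put $r=A/\sqrt\varepsilon$, and let

$$\varepsilon\phi=\sigma-\sigma_c+2\gamma'+M\min(|x|^2/r^2,1).$$

Then $K\phi\ge\sigma-\sigma_c+\gamma'$, so $\sigma_0+K\phi\ge\sigma$ for small $\varepsilon$. The field $\phi-Z$ of Eq. (3) is therefore $\sigma$-pinned everywhere.

It is positive outside $B_r$ because $\varepsilon Z\le M$. By Lemma 2, with probability $1-o(1)$ we have $\varepsilon|Z|\le\gamma'$ in $B_r$, so it is positive there too. Equation (2) then gives $\varepsilon s\le\sigma-\sigma_c+3\gamma'$ at the chosen site.

Equation (2) also gives $s\le H[\Theta+1]$, so $\varepsilon s_i$ has a bounded second moment. Hence $\mathbb E(\varepsilon s_i-\sigma+\sigma_c)_+\le3\gamma'+o(1)$ for all $i$. Markov's inequality and Eq. (12), with $\gamma'$ small enough, prove (a).

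*(iv) Nucleation.* Fix an integer $r\ge r_0$ with $e^{-cr^2}\le1/2$, and let $z_0=2rM\,8^{2r}$. Every site of $B_r$ is at most $2r$ steps from the origin. By Eq. (11), all of $B_r$ slips if the first slip of the origin exceeds $z_0$. This has probability $e^{-z_0}$.

Conditioning on it amounts to deleting the wells in $(0,z_0]$ from one column. The events $E(0,k)$ assert that certain pinned fields do not exist, so deletion preserves them. Thus $B_{r_1}$ slips with probability at least $e^{-z_0}/2$.

Taking $\gamma'$ and $\varepsilon$ small, the exceptional events in (ii) and (iii) have total probability below $e^{-z_0}/4$. This proves (b) with $p=e^{-z_0}/4$. ∎

## V. The seismic cycle

Theorem 2 describes what happens when the fault is loaded above $\sigma_c$. It remains to see when the dynamics takes it there. We define the friction of the OFCR model by

$$\bar\sigma=\liminf_{W\to\infty}\frac1W\int_0^W\sigma\,dw .$$

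Fast driving corresponds to $R/V\to0$ and slow driving to $R/V\to\infty$. Velocity weakening between these limits means $\bar\sigma>\sigma_0$. The statements below hold almost surely, for either law in Eq. (1).

**Lemma 5.** A finite load produces finitely many slips. The total stress released up to load $W$ is $W+o(W)$, and $\bar\sigma\ge\bar\theta-1$.

*Proof.* Put $a_0=\bar\theta-1$, and consider the elastic energy $\mathcal E=\frac12(u-a_0)\cdot G(u-a_0)$. Relaxation cannot increase it, since it damps the nonzero Fourier modes and conserves the mean. Loading changes it at the rate $d\mathcal E/dw=N(\sigma-a_0)/\varepsilon$. A slip $z$ out of a well of threshold $\theta$ changes it by

$$-z(u_i-a_0)+z^2/2\ \le\ -z(\theta-a_0)+z^2/2 .$$

Along each column the right-hand sides are independent and identically distributed, with mean zero. After $n$ slips and a load $W$, the law of large numbers gives

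$$\frac N{2\varepsilon}(\sigma-a_0)^2\le\mathcal E\le\mathcal E(0)+\frac N\varepsilon\int_0^W(\sigma-a_0)\,dw+o(n),$$

together with $\sigma=\sigma(0)+W-\varepsilon[n+o(n)]/N$. Since $\sigma\le\Theta$, these relations force $n=O(W+1)$ and $\sigma=O(\sqrt{W+1})$. This proves the first two claims. Dividing the inequality by $W$ proves the third. ∎

**Theorem 3.** Let $\delta>0$ and $0<\gamma\le\delta/2$. Take $p$ and $\varepsilon\le\varepsilon_0$ as in Theorem 2, and any $L\ge1/\varepsilon$.

(a) In the long run, at most $2/(p\delta)$ clusters per unit load start at a stress $\sigma\ge\sigma_c+\delta$.

(b) Suppose that $a<\bar\sigma$ and that $\rho$ gives no weight to the open interval $(a,\sigma_c+\delta)$. Then $\gamma$-global events starting at $\sigma\ge\sigma_c+\delta$ occur at a rate of at least $2p(\bar\sigma-a)/(\Theta-a)^2$ per unit load. The fraction of the total seismic moment that they release is at least

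$$\frac{p\,\delta\,(\bar\sigma-a)}{(\Theta-a)^2}. \tag{13}$$

*Proof.* Let $\mathcal N(W)$ count the clusters that start at $\sigma\ge\sigma_c+\delta$ up to load $W$. Given the past, each opens with a $\gamma$-global event with probability at least $p$. If $\mathcal N\to\infty$, the martingale law of large numbers shows that asymptotically at least a fraction $p$ of them do so. Each such event releases a stress of at least $\delta/2$, and Lemma 5 gives (a).

For (b), every loading interval ends when $\sigma$ equals a threshold. An interval that goes above $a$ must therefore end at $\sigma_c+\delta$ or higher. It contributes at most $(\Theta-a)^2/2$ to the integral of $(\sigma-a)_+$. Thus

$$\int_0^W(\sigma-a)\,dw\le\frac{(\Theta-a)^2}2\,[\mathcal N(W)+1],$$

which gives the rate. The seismic moment of an event is $N/\varepsilon$ times its stress drop, so Eq. (13) follows from Lemma 5. ∎

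Part (b) describes a seismic cycle. The stress of the entire fault repeatedly climbs to $\sigma_c+\delta$ or more, and falls to about $\sigma_c$ in one earthquake. There are two ways to satisfy its hypothesis with bounds independent of both $L$ and $L_z$.

*Velocity weakening.* For any $\rho$, suppose that $\bar\sigma\ge\sigma_c+2\delta$. We can take $a=\sigma_c+\delta$, since the interval in (b) is then empty. Global events release at least a fraction $p\delta^2/M^2$ of the moment.

*A condition on the thresholds alone.* Suppose that the support of $\rho$ does not meet $[\bar\theta-1,\sigma_c]$. As the support is closed, it also avoids $(a,\sigma_c+\delta)$ for some $a<\bar\theta-1$ and $\delta>0$. Lemma 5 gives $\bar\sigma-a\ge\bar\theta-1-a>0$, so no assumption on the friction is needed. By Theorem 1, this covers the following cases:

- Any distribution whose support has width at most $0.295$.
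- The uniform distribution of width $\Theta\le1/2$, for which Eq. (9) with $t=1.6/\Theta$ gives $\sigma_c<0$.
- Mixtures of strong thresholds, within $0.295$ of $\Theta$, and weak thresholds supported below $\bar\theta-1$. An example has weight $4/5$ on $[2.75,3]$ and $1/5$ on $[0,1]$.

In the last case, blocks left in weak wells can fail again during relaxation, so the cycle includes aftershocks.

## VI. Can $L_{\max}$ scale as $L_z$?

Consider a sequence of systems with $L_z\to\infty$ and $L\gg L_z$. If the events have a cutoff $L_{\max}\sim L_z$, the fraction of the moment released by fault-spanning events tends to zero. Theorems 1 and 3 then imply

$$\limsup\,(\bar\sigma-\sigma_0)\le0 .$$

The same holds for any finite $\omega$, on taking $L\gg L_z^\omega$ as well. For every bounded threshold distribution, therefore, a finite exponent $\omega$ is incompatible with velocity weakening that survives the macroscopic limit.

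Step (ii) of Theorem 2 shows why the range of elastic perturbations does not limit the size of an event. That range limits the stress concentration at the rupture front. Once this concentration suffices to break the strongest thresholds, the front renews it at each step and can travel any distance.

Part (a) of Theorem 3 adds a restriction that holds for every $\rho$. The number of clusters per unit load that start above $\sigma_c+\delta$ is bounded independently of the area of the fault. If the rate of clusters grows with the area, almost all of them must start below that level. A large overstressed fault is quiet before it breaks.

These statements do not conflict with existing simulations. Our $\varepsilon_0$ and $p$ may be very small, so the scaling measured in Ref. [4] can hold over the range explored there. In the models of Refs. [5,6] relaxation is local and leaves regions at different stresses, whereas Theorem 2 starts from a uniform stress.

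## VII. Summary and conclusions

We have studied the macroscopic limit of the two-dimensional OFCR model without scaling hypotheses and without a mean field approximation for the elasticity. The friction of the unrelaxed model converges to a value $\sigma_c$. Above this value, and for thick enough plates, a rupture larger than a fixed nucleation size is very likely to cross a fault of any extent, with slip $(\sigma-\sigma_c)/\varepsilon$. These events form a seismic cycle of finite amplitude whenever velocity weakening persists, and unconditionally for an explicit class of thresholds.

The proofs require exponential slips, bounded thresholds and $R/V\to\infty$. We have not determined whether velocity weakening persists when the support of the thresholds meets $[\bar\theta-1,\sigma_c]$. Nor do our results give the Gutenberg-Richter exponent of the smaller events.
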